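\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{Boundary stabilization of Saint-Venant networks with cycles and slopes:\\
optimal gains and a critical Froude number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stabilization of non-uniform subcritical flows in networks of open channels governed by the Saint-Venant equations with friction, with controls at the terminal nodes only. Hayat, Hu and Shang gave sufficient conditions for horizontal divergent trees. We prove exponential stability in the $H^2$-norm for every horizontal network, with any number of inlets, confluences and cycles, provided the Froude number on the cycles does not exceed an explicit constant. For Ch\'ezy friction this constant is $4\sqrt3/7\approx0.99$. It is optimal: above it there are networks that no boundary control can stabilize. We also treat sloping channels, under an explicit bound on the slope that cannot be relaxed. Finally, we characterize the gains of a terminal channel that are stabilizing in all these networks. For the usual friction laws they strictly contain the range known for trees.
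\end{abstract}

\section{Introduction}

\subsection{Context}
The Saint-Venant equations are the standard one-dimensional model of rivers and canals, and their boundary stabilization is a central example in the control of hyperbolic systems \cite{BC16}. Friction makes the steady-states depend on space. For such $2\times2$ systems, Bastin and Coron \cite{BC11} reduced the existence of a diagonal quadratic Lyapunov function to a Riccati equation. Explicit Lyapunov functions for a single channel were then found in \cite{BC17} without slope, and in \cite{HS19,HS21} with an arbitrary slope.

Networks were first stabilized without source terms \cite{dH03,LS02}, and then in cascade \cite{BCA09,HHS23}. The closest work to ours is that of Hayat, Hu and Shang \cite{HHS}. They consider horizontal trees with friction in which one trunk splits repeatedly. They prove that feedbacks at the terminal nodes stabilize the flow when each gain lies outside an explicit interval. They leave two problems open: sloping channels, and networks with cycles.

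Cycles are a known obstacle. A cyclic network of strings cannot in general be stabilized from nodes outside the cycle \cite{G25}, and limits of stabilizability for a linear hyperbolic system on a graph with a cycle are shown in \cite{GHW}. Braun, Auriol and Brivadis \cite{BAB} recently designed dynamic state feedbacks for linear networks with cycles, under a spectral stabilizability assumption. To our knowledge it was not known when a Saint-Venant network with friction and cycles is stabilizable.

\subsection{Contribution of this paper}
We extend the main theorem of \cite{HHS} in three directions, and we show that each extension is optimal.
\begin{itemize}
\item \emph{Topology.} Every horizontal network is stabilized from its terminal nodes if the Froude number on its cycles is at most an explicit constant $F_p$ (Theorem \ref{thm:flat}). No larger constant works, whatever the controls (Theorem \ref{thm:froude}).
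\item \emph{Slope.} Slopes are allowed up to an explicit bound, which covers all slopes smaller than the friction slope (Theorem \ref{thm:slope}). If the bound is exceeded in one arbitrarily short channel, there is a tree for which no gains are stabilizing (Theorem \ref{thm:steep}).
\item \emph{Gains.} Our condition on the gain of a terminal channel is necessary and sufficient for stability in all these networks (Theorem \ref{thm:gains}). For the usual friction laws, the upper endpoint of the interval of \cite{HHS} turns out to be optimal, and the lower one does not.
\end{itemize}
Optimality always refers to statements valid for all networks. A particular network may tolerate more.

As in \cite{HHS}, we choose weights that control the boundary terms at the junctions. We use an energy whose flux is the product of the height and velocity perturbations, so that these terms cancel exactly at any junction. This energy is dissipated when the logarithmic derivative of its weight lies in an explicit interval. The constant $F_p$ is the largest Froude number up to which these intervals have a common point. The terminal channels are handled through the positive-real functions of circuit theory. To pass from the spectrum to the nonlinear system we combine linear stability with a high-frequency damping estimate, a strategy that we take from \cite{FR,RZ}.

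Section \ref{sec:main} states the results. Sections \ref{sec:lin} and \ref{sec:nl} prove stability for the linearized and nonlinear systems. Section \ref{sec:gains} studies the gains, Section \ref{sec:ex} constructs the counterexamples, and Section \ref{sec:con} lists open questions. Two computations are left to the Appendix.

\section{Main Results}\label{sec:main}

\subsection{The Network Model}
A network is a finite connected graph whose edges are channels $[0,L_i]$, $1\le i\le n$, oriented by the flow. In channel $i$ the height and the velocity satisfy
\begin{equation}\label{sv}
\partial_tH_i+\partial_x(H_iV_i)=0,\qquad
\partial_tV_i+V_i\partial_xV_i+g\partial_xH_i+g\Big(\frac{C_iV_i^2}{H_i^p}-S_i(x)\Big)=0 .
\end{equation}
Here $C_i>0$ is the friction coefficient, $p\ge0$, and the slope $S_i$ is a smooth function. The channel is \emph{horizontal} if $S_i=0$. The Ch\'ezy law is $p=1$ and the Manning--Strickler law is $p=4/3$.

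A node is \emph{multiple} if at least two channels meet there, and we assume that there is such a node. Any other node is an \emph{inlet} if its channel starts there, and is \emph{terminal} if its channel ends there. Let $\mathcal S$ be the set of terminal channels, that is, those ending at a terminal node. The boundary conditions are those of \cite{HHS}:
\begin{equation}\label{bc}
\begin{aligned}
&\text{inlets:}&&H_i(t,0)V_i(t,0)=Q_i,\\
&\text{multiple nodes:}&&\text{all heights are equal, and }\textstyle\sum_{\rm in}H_iV_i=\sum_{\rm out}H_iV_i,\\
&\text{terminal nodes:}&&V_j(t,L_j)=\mathscr B_j(H_j(t,L_j)),\qquad \mathscr B_j\in C^2 .
\end{aligned}
\end{equation}
A \emph{cycle} is a closed path of distinct channels, regardless of the direction of the flow. A \emph{tree} is a network without cycles, and it may have confluences.

We fix a steady-state $(H_i^*,V_i^*)$ of \eqref{sv}--\eqref{bc} with $H_i^*>0$ and $0<V_i^*<\sqrt{gH_i^*}$ on $[0,L_i]$. We drop the index when only one channel is involved. The Froude number and the friction slope are
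\[
F=\frac{V^*}{\sqrt{gH^*}}\in(0,1),\qquad J=\frac{CV^{*2}}{H^{*p}} .
\]
The flux $Q=H^*V^*$ is constant in each channel, and $H^*_x=(S-J)/(1-F^2)$. We set
\begin{equation}\label{AB}
A=\frac{(1+p(1-F^2))J-S}{H^*(1-F^2)^2},\quad
B=\frac{2(J-F^2S)}{H^*(1-F^2)^2},\quad
\gamma=AF+\frac BF,\quad \Gamma=\int_0^L\gamma\,dx .
\end{equation}
The \emph{gain} of a terminal channel is $k=\mathscr B'(H^*(L))$. We always assume $k\ne-\sqrt{g/H^*(L)}$, since otherwise the boundary condition does not determine the incoming wave. The corresponding reflection coefficient is
\[
r=\frac{1-k\sqrt{H^*(L)/g}}{1+k\sqrt{H^*(L)/g}} .
\]
All norms below are taken over the whole network.

\begin{defn}
The steady-state is \emph{exponentially stable} (for the $H^2$-norm) if there are $\delta,\nu,K>0$ with the following property. Every initial condition within $\delta$ of the steady-state in $H^2$, and satisfying the first-order compatibility conditions, gives a unique solution of \eqref{sv}--\eqref{bc} in $C^0([0,\infty);H^2)$, and
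\begin{equation}\label{decay}
\|(H-H^*,V-V^*)(t)\|_{H^2}\le Ke^{-\nu t}\|(H-H^*,V-V^*)(0)\|_{H^2}.
\end{equation}
\end{defn}

\begin{defn}\label{def:adm}
Consider a terminal channel with gain $k$. For $s\in\mathbb C$, let $e^{st}(h(x),v(x))$ be the solution of the linearization of \eqref{sv} in this channel with $h(L)=1$ and $v(L)=k$. The gain is \emph{admissible} if
\begin{enumerate}
\item[(a)] $|r|<e^{\Gamma}$;
\item[(b)] $h(0)\neq0$ and $\Re\big(v(0)/h(0)\big)\ge0$ whenever $\Re s\ge0$.
\end{enumerate}
\end{defn}

Admissibility involves one channel only. Theorem \ref{thm:gains} gives explicit ranges. In particular, all $k\ge0$ are admissible in a horizontal channel.

\subsection{Horizontal Networks}
Define the critical Froude number
\begin{equation}\label{Fp}
F_p=\sqrt{1-\big(3+2\sqrt{2p+2}\,\big)^{-2}} .
\end{equation}
Thus $F_0\approx0.9852$, $F_1=4\sqrt3/7\approx0.9897$ and $F_{4/3}\approx0.9906$.

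\begin{thm}\label{thm:flat}
Consider any network of horizontal channels. Assume that $F\le F_p$ in every channel that belongs to a cycle. If the gains are admissible, then the steady-state is exponentially stable.
\end{thm}

\begin{thm}\label{thm:froude}
For every $\bar F\in(F_p,1)$ there are a network of twenty horizontal channels and a steady-state with $F<\bar F$ everywhere that no control at the inlets and terminal nodes can stabilize. More precisely, there are no $\delta,\nu,K>0$ such that every smooth perturbation, supported away from the nodes and of $H^2$-norm less than $\delta$, generates a solution of \eqref{sv} satisfying \eqref{decay} and the conditions at the multiple nodes.
\end{thm}

\subsection{Networks with Slopes}
A channel satisfies the \emph{slope condition} if $A>0$ and $B>0$ on $[0,L]$, that is,
\begin{equation}\label{slope}
S<J\,\min\big\{1+p(1-F^2),\ F^{-2}\big\}.
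\end{equation}
This holds whenever $S<J$. When $p>0$ it also holds for uniform flows ($S=J$) and somewhat beyond. For such a channel let
\[
\ell_i^\pm=\int_0^{L_i}\big(\sqrt{A_i}\pm\sqrt{B_i}\big)^2dx .
\]

\begin{thm}\label{thm:slope}
Assume that every non-terminal channel satisfies \eqref{slope}. Assume also that for every cycle, run through in either direction,
\begin{equation}\label{cycle}
\sum_{i\text{ run against the flow}}\ell_i^-\ <\sum_{i\text{ run with the flow}}\ell_i^+ .
\end{equation}
If the gains are admissible, then the steady-state is exponentially stable.
\end{thm}

For a tree, condition \eqref{cycle} is empty and the lengths are unrestricted.

\begin{thm}\label{thm:steep}
Let $H_0,V_0,C_0>0$ and $S_0$ be constants with $V_0^2<gH_0$ for which the strict inequality opposite to \eqref{slope} holds. For every small $\eps>0$ there is a tree, with a steady-state, such that:
\begin{itemize}
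\item one channel has length $\eps$, slope $S_0$, friction coefficient $C_0$ and upstream state $(H_0,V_0)$, and all the others are horizontal;
\item no choice of the feedbacks $\mathscr B_j$ makes the steady-state exponentially stable.
\end{itemize}
\end{thm}

\subsection{The Admissible Gains}
For a horizontal channel set
\begin{equation}\label{kpm}
\begin{gathered}
\Theta=\frac2{p+3}+\Big(\frac{H^*(0)}{H^*(L)}\Big)^{p+3}\Big(\frac{p+1}{p+3}-F(0)^2\Big),\\
k^+=-\frac{V^*(L)}{H^*(L)}\Big(1-\frac{1-F(L)^2}{\Theta}\Big),\qquad k^-=\frac{g}{H^*(L)\,k^+}.
\end{gathered}
\end{equation}
The condition of \cite[Theorems 2.1 and 2.2]{HHS} is exactly $k\notin[k^-,k^+]$ (see Appendix \ref{app:k}).

\begin{thm}\label{thm:gains}
Fix a channel and a steady-state in it.
\begin{enumerate}
\item[(i)] If the channel satisfies \eqref{slope}, every $k\ge0$ is admissible.
\item[(ii)] If $k$ is not admissible, there is a tree whose steady-state is not exponentially stable, whose terminal channels are two copies of the given one with gain $k$, and whose other channels are horizontal. If $F(0)<1/2$, the tree can be chosen with a single inlet.
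\item[(iii)] Let the channel be horizontal and $p\le9/2$. A gain $k>-\sqrt{g/H^*(L)}$ is admissible if and only if $k\ge k^+$. Moreover, there is $\eps>0$ such that every $k<k^-+\eps$ is admissible.
\end{enumerate}
\end{thm}

\begin{rmk}
For $p\le9/2$, Theorem \ref{thm:flat} therefore strictly contains \cite[Theorems 2.1 and 2.2]{HHS}, even on divergent trees. Those theorems are stated for all $p\ge0$. However, their proof uses the positivity of a coupling coefficient ($d_2$ below), which can fail when $p>9/2$. Remark \ref{rmk:p} shows that some restriction on $p$ is needed there. Apart from (iii), our results hold for all $p\ge0$.
\end{rmk}

\section{A Lyapunov Function for the Linearized System}\label{sec:lin}
Let $h=H-H^*$ and $v=V-V^*$, and set
\[
\xi=(g/H^*)^{1/4}h,\qquad \chi=(H^*/g)^{1/4}v,\qquad w_1=\tfrac12(\xi+\chi),\qquad w_2=\tfrac12(\xi-\chi).
\]
Write $\lambda_{1,2}=\sqrt{gH^*}\pm V^*>0$, $\mu=\lambda_1^{-1}+\lambda_2^{-1}$ and $\beta=A+B$. By Appendix \ref{app:lin}, the linearization of \eqref{sv} is
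\begin{equation}\label{lin}
\frac{\partial_tw_1}{\lambda_1}+\partial_xw_1=\frac{\beta-\gamma}2w_1+d_1w_2,\qquad
\frac{\partial_tw_2}{\lambda_2}-\partial_xw_2=d_2w_1-\frac{\beta+\gamma}2w_2,
\end{equation}
where
\begin{equation}\label{d}
d_{1,2}=\frac12\Big(\frac BF-AF\Big)\pm\frac12\Big(A-B+\frac{3H^*_x}{2H^*}\Big).
\end{equation}
At a multiple node the heights are equal, so conservation of mass reads $\sum_{\rm in}V_i=\sum_{\rm out}V_i$. The linearized boundary conditions are therefore
\begin{equation}\label{linbc}
\begin{aligned}
&\text{inlets:}&&\chi=-F\xi,\\
&\text{multiple nodes:}&&\text{all }\xi_i\text{ are equal, and }\textstyle\sum_{\rm in}\chi_i=\sum_{\rm out}\chi_i,\\
&\text{terminal nodes:}&&w_2=rw_1 .
\end{aligned}
\end{equation}
They express the waves leaving a node in terms of those arriving at it. At a multiple node with $d$ channels,
\begin{equation}\label{scat}
w_i^{\rm leaving}=\frac2d\sum_lw_l^{\rm arriving}-w_i^{\rm arriving}.
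\end{equation}
Hence \eqref{lin}, \eqref{linbc} define a semigroup $e^{t\mathcal L}$ on $L^2$ \cite[Appendix A]{BC16}. Its generator has compact resolvent.

For complex solutions define
\[
E=\frac{|w_1|^2}{\lambda_1}+\frac{|w_2|^2}{\lambda_2},\qquad
\Pi=|w_1|^2-|w_2|^2=\Re(\xi\bar\chi)=\Re(h\bar v).
\]
By \eqref{linbc}, $\sum_{\rm in}\Pi_i=\sum_{\rm out}\Pi_i$ at every multiple node, and $\Pi\le0$ at every inlet. Let $\alpha(x)>0$ satisfy $\alpha'=-\sigma\alpha$. Since $d_1+d_2=B/F-AF$, the equations \eqref{lin} give
\begin{equation}\label{energy}
\partial_t(\alpha E)+\partial_x(\alpha\Pi)=-\alpha D_\sigma,\qquad
D_\sigma=AF|\xi|^2+\frac BF|\chi|^2+(\sigma-A-B)\Re(\xi\bar\chi).
\end{equation}
When $A,B>0$, the form $D_\sigma$ is positive definite if and only if
\begin{equation}\label{window}
(\sqrt A-\sqrt B)^2<\sigma<(\sqrt A+\sqrt B)^2 .
\end{equation}

\begin{lem}\label{lem:weight}
Under the assumptions of Theorem \ref{thm:slope}, there is a positive function $\alpha$ on the union of the non-terminal channels that is continuous through the nodes, smooth in each channel, and such that $\sigma=-\alpha'/\alpha$ satisfies \eqref{window}.
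\end{lem}

\begin{proof}
We use the classical shortest-path construction of a potential. Give a non-terminal channel the cost $\ell_i^+-\eta$ when it is run with the flow, and $-\ell_i^--\eta$ when it is run against it. By \eqref{cycle} and $\ell_i^-<\ell_i^+$, every closed walk has nonnegative cost if $\eta>0$ is small. Let $\psi(N)$ be the least cost of a walk from a fixed node to the node $N$. The increment of $\psi$ along channel $i$ lies in $[\ell_i^-+\eta,\ell_i^+-\eta]$. It therefore equals $\int_0^{L_i}\sigma\,dx$, where $\sigma=A+B+2t_i\sqrt{AB}$ for some constant $t_i\in(-1,1)$. Extend $\psi$ to the channel by $\psi'=\sigma$ and take $\alpha=e^{-\psi}$.
\end{proof}

\begin{lem}\label{lem:flat}
The assumptions of Theorem \ref{thm:flat} imply those of Theorem \ref{thm:slope}.
\end{lem}

\begin{proof}
In a horizontal channel $H_x^*<0$ and
\begin{equation}\label{ab}
A=-\mathfrak a(F)\frac{H^*_x}{H^*},\quad B=-\mathfrak b(F)\frac{H^*_x}{H^*},\qquad
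\mathfrak a(F)=p+\frac1{1-F^2},\quad\mathfrak b(F)=\frac2{1-F^2}.
\end{equation}
So \eqref{slope} holds. Put $\kappa_\pm=\sqrt{\mathfrak b}\pm\sqrt{\mathfrak a}$ and $\kappa=\kappa_+(0)=\sqrt2+\sqrt{p+1}$. Both $\kappa_+$ and $\kappa_-$ are strictly increasing in $F$, and $\kappa_-(0)>-\kappa$. At $F=F_p$ we have $\sqrt{\mathfrak b}=3\sqrt2+4\sqrt{p+1}$ and $\sqrt{\mathfrak a}=2\sqrt2+3\sqrt{p+1}$. Hence
\begin{equation}\label{crit}
\kappa_-(F_p)=\kappa=\kappa_+(0).
\end{equation}
It follows that $\kappa_-(F)^2\le\kappa^2<\kappa_+(F)^2$ for $0<F\le F_p$. Every channel of a cycle thus satisfies
\[
\ell_i^-\le\kappa^2\log\frac{H_i^*(0)}{H_i^*(L_i)}<\ell_i^+ .
\]
Since $H^*$ is continuous through the nodes, these positive logarithms have the same sum over the channels run with the flow as over those run against it. This gives \eqref{cycle}.
\end{proof}

\begin{lem}\label{lem:spec}
Under the assumptions of Theorem \ref{thm:slope}, $\mathcal L$ has no eigenvalue with $\Re s\ge0$.
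\end{lem}

\begin{proof}
Let $e^{st}w(x)$ be a solution with $\Re s\ge0$. Integrate \eqref{energy} over the non-terminal channels, with the weight of Lemma \ref{lem:weight}. If $N_j$ is the node where the terminal channel $j$ starts, we obtain
\[
\sum_{i\notin\mathcal S}\int_0^{L_i}\alpha\,(2\Re s\,E_i+D_\sigma)\,dx
-\sum_{\rm inlets}\alpha\,\Pi_i(0)+\sum_{j\in\mathcal S}\alpha(N_j)\,\Pi_j(0)=0 .
\]
Each of the three contributions is nonnegative, the last one by Definition \ref{def:adm}(b). So $w=0$ in all non-terminal channels. By conservation of mass, some channel ends at $N_j$, and that channel is non-terminal. Hence $h_j(0)=0$, and Definition \ref{def:adm}(b) gives $w_j=0$.
\end{proof}

The next lemma provides the weights that control high frequencies. Its last condition involves no sign assumption on the coupling terms $d_1,d_2$.

\begin{lem}\label{lem:f}
Under the assumptions of Theorem \ref{thm:slope}, there are smooth positive functions $f_{1i},f_{2i}$ such that the form
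\[
\mathcal Q(w)=\sum_i\big[f_{1i}w_{1i}^2-f_{2i}w_{2i}^2\big]_0^{L_i}
\]
is positive definite on the boundary values satisfying \eqref{linbc}, and such that in every channel
\begin{equation}\label{n}
n_1:=-f_1'-(\beta-\gamma)f_1>0,\qquad n_2:=f_2'+(\beta+\gamma)f_2>0 .
\end{equation}
\end{lem}

\begin{proof}
In a non-terminal channel take $f_1=f_2=\alpha$. Then \eqref{n} follows from $|\sigma-\beta|<2\sqrt{AB}\le\gamma$. In the terminal channel $j$ take
\[
f_1=\alpha(N_j)\exp\int_0^x(\gamma-\beta-\eta),\qquad f_2=\alpha(N_j)\exp\int_0^x(\eta-\gamma-\beta).
\]
Then \eqref{n} holds for $\eta>0$, and $f_1(L)\ge r^2f_2(L)$ for small $\eta$ by Definition \ref{def:adm}(a). The multiple nodes contribute zero to $\mathcal Q$, and the other nodes contribute nonnegative terms. Finally, multiply $f_1$ by $e^{\eta'(2x-L)}$ and $f_2$ by $e^{-\eta'(2x-L)}$ in every channel. This adds to $\mathcal Q$ a positive multiple of the square of each boundary value, and it preserves \eqref{n} if $\eta'>0$ is small.
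\end{proof}

\section{The Original Nonlinear System}\label{sec:nl}
For the nonlinear system we use the variables
\[
w_{1,2}=\tfrac12(H^*/g)^{1/4}\big(2\sqrt{gH}-2\sqrt{gH^*}\pm(V-V^*)\big),
\]
whose linearizations are those of Section \ref{sec:lin}. Near the steady-state, $\|w\|_{H^2}$ is equivalent to $\|(h,v)\|_{H^2}$. The system becomes
\begin{equation}\label{nl}
\partial_tw+\Lambda(x,w)\partial_xw=R(x,w),
\end{equation}
with $\Lambda$ diagonal, $\Lambda(x,0)=\diag(\lambda_1,-\lambda_2)$ and $R(x,0)=0$. We use the standard well-posedness result \cite[Appendix B]{BC16}: for every $T>0$, small enough compatible data give a unique solution in $C^0([0,T];H^2)$, and $\|w(t)\|_{H^2}\le K_T\|w(0)\|_{H^2}$ on $[0,T]$. Below, $c$ and $K$ denote positive constants independent of $T$.

\begin{lem}\label{lem:damp}
Under the assumptions of Theorem \ref{thm:slope}, there are $\delta_0,\nu,K>0$ such that every solution with $\|w(t)\|_{H^2}\le\delta_0$ on $[0,T]$ satisfies
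\begin{equation}\label{damp}
\|w(T)\|_{H^2}^2\le Ke^{-\nu T}\|w(0)\|_{H^2}^2+K\|w(T)\|_{C^1}^2+K\int_0^Te^{-\nu(T-t)}\|w(t)\|_{C^1}^2dt .
\end{equation}
The same estimate holds for all solutions of the linearized system in $C^0([0,T];H^2)$.
\end{lem}

\begin{proof}
We compute with smooth solutions. The usual density argument \cite[Comment 4.6]{BC16} extends the result to $H^2$ solutions. Let $y=\partial_tw$ and $z=\partial_t^2w$, and let $|z|_\partial$ be the Euclidean norm of all boundary values of $z$. Since $\Lambda$ is invertible, \eqref{nl} gives
\begin{equation}\label{equiv}
\|y\|_{C^0}\le K\|w\|_{C^1},\quad \|y\|_{H^1}+\|z\|_{L^2}\le K\|w\|_{H^2},\quad
\|w\|_{H^2}\le K(\|z\|_{L^2}+\|w\|_{C^1}).
\end{equation}
Differentiating \eqref{nl} twice in time gives
\[
\partial_tz+\Lambda(x,w)\partial_xz=\partial_wR(x,0)z+\mathcal R,\qquad\|\mathcal R\|_{L^2}\le K\|w\|_{H^2}^2 .
\]
The boundary values of $z$ satisfy \eqref{linbc} up to an error $O(\|w\|_{C^0}|z|_\partial+\|w\|_{C^1}^2)$. Put $b=2(f_1d_1+f_2d_2)$. For small $\delta_0$, integration by parts and Lemma \ref{lem:f} yield
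\begin{equation}\label{V2}
\frac d{dt}\sum_i\int\Big(\frac{f_1z_1^2}{\lambda_1}+\frac{f_2z_2^2}{\lambda_2}\Big)
\le-c|z|_\partial^2-\sum_i\int(n_1z_1^2+n_2z_2^2)+\sum_i\int bz_1z_2+K\|w\|_{H^2}^3 .
\end{equation}

We remove the term in $z_1z_2$ with a corrector of Kawashima type. By \eqref{nl}, the functions $e_1=\partial_xy_1+z_1/\lambda_1$ and $e_2=\partial_xy_2-z_2/\lambda_2$ have $L^2$-norm at most $K\|w\|_{C^1}$. Moreover,
\[
\partial_t(y_1\partial_xy_2)-\partial_x(y_1z_2)=\mu z_1z_2+z_1e_2-z_2e_1 .
\]
Multiplying by $b/\mu$ and integrating gives
\[
\Big|\int bz_1z_2-\frac d{dt}\int\frac b\mu\,y_1\partial_xy_2\Big|\le K\|w\|_{C^1}\big(\|z\|_{L^2}+|z|_\partial\big).
\]
Define
\[
W=\sum_i\int_0^{L_i}\Big(\frac{f_1z_1^2}{\lambda_1}+\frac{f_2z_2^2}{\lambda_2}-\frac b\mu\,y_1\partial_xy_2\Big)dx .
\]
By \eqref{equiv}, \eqref{V2} and Young's inequality, for small $\delta_0$,
\[
\dot W\le-c\|w\|_{H^2}^2+K\|w\|_{C^1}^2,\qquad
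c\|w\|_{H^2}^2-K\|w\|_{C^1}^2\le W\le K\|w\|_{H^2}^2 .
\]
Hence $\dot W+\nu W\le K\|w\|_{C^1}^2$ for some $\nu>0$, and \eqref{damp} follows. In the linear case the computation is the same, without the nonlinear errors.
\end{proof}

We also need the following compactness property.
\begin{itemize}
\item[(C)] Let $w^m$ solve \eqref{nl}, let $\eps_m\to0$, and let $w^m/\eps_m$ be bounded in $C^0([0,T];H^2)$. Then a subsequence of $w^m/\eps_m$ converges in $C^0([0,T];C^1)$ to a $C^1$ solution of \eqref{lin}. The limit satisfies the linearization of every boundary condition that the $w^m$ satisfy.
\end{itemize}
Indeed, $\partial_tw^m/\eps_m$ is bounded in $H^1$ and the embedding $H^2\subset C^1$ is compact, so Ascoli's theorem applies. The time derivatives then converge uniformly by \eqref{nl}.

\begin{proof}[Proof of Theorems \ref{thm:slope} and \ref{thm:flat}]
By Lemma \ref{lem:flat} it suffices to prove Theorem \ref{thm:slope}.

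Let $X$ be the domain of $\mathcal L^2$, a closed subspace of $H^2$. Fix $T$ with $Ke^{-\nu T}\le1/4$ in \eqref{damp}. The map $w_0\mapsto(e^{t\mathcal L}w_0)_{0\le t\le T}$ is compact from $X$ to $C^0([0,T];C^1)$, again by Ascoli's theorem. Its norm is therefore as small as we wish on a closed subspace of finite codimension. By \eqref{damp}, $e^{T\mathcal L}$ is then the sum of a finite-rank operator and an operator of norm less than $1$ on $X$. A semigroup with this property is quasi-compact, and it decays exponentially if its generator has no eigenvalue with $\Re s\ge0$ \cite[V.3.5 and V.3.7]{EN}. By Lemma \ref{lem:spec}, after decreasing $\nu$,
\begin{equation}\label{lindecay}
\|e^{t\mathcal L}w_0\|_{H^2}^2\le Ke^{-\nu t}\|w_0\|_{H^2}^2,\qquad w_0\in X .
\end{equation}

Now let $T$ be arbitrary, and let $w^m$ be nonlinear solutions with $\eps_m=\|w^m(0)\|_{H^2}\to0$. By well-posedness and (C), a subsequence of $w^m/\eps_m$ converges in $C^0([0,T];C^1)$ to a $C^1$ solution $w$ of \eqref{lin}, \eqref{linbc}. We have $\|w(0)\|_{H^2}\le1$, and both $w(0)$ and $\partial_tw(0)$ satisfy \eqref{linbc}. So $w(0)\in X$. By \eqref{damp} and \eqref{lindecay},
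\[
\limsup_m\ \eps_m^{-2}\|w^m(T)\|_{H^2}^2\le K(1+T)e^{-\nu T}.
\]
Choose $T$ so that the right-hand side is less than $1/4$. It follows that $\|w(T)\|_{H^2}\le\frac12\|w(0)\|_{H^2}$ for all sufficiently small compatible data. Iterating this estimate gives global existence and \eqref{decay}.
\end{proof}

The counterexamples rely on the following converse.

\begin{lem}\label{lem:nec}
If the steady-state is exponentially stable with rate $\nu$, then every eigenvalue of $\mathcal L$ satisfies $\Re s\le-\nu$.
\end{lem}

\begin{proof}
Let $w_0$ be smooth and supported away from the nodes. The data $\eps w_0$ are compatible. Letting $\eps\to0$ and using (C), we get $\|e^{t\mathcal L}w_0\|_{L^2}\le Ke^{-\nu t}\|w_0\|_{H^2}$. If $s$ is an eigenvalue of $\mathcal L$, then the adjoint has an eigenfunction $\psi$ with $\langle e^{t\mathcal L}w_0,\psi\rangle=e^{st}\langle w_0,\psi\rangle$. By density we can choose $w_0$ with $\langle w_0,\psi\rangle\ne0$. Hence $\Re s\le-\nu$.
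\end{proof}

\section{The Admissible Gains}\label{sec:gains}
For solutions $e^{st}w(x)$ of \eqref{lin} in one channel, write $w(0)=M(s)w(L)$. The matrix $M$ is entire in $s$. Inserting these relations in the boundary conditions of a network gives a square linear system. Its determinant is entire, is not identically zero, and vanishes exactly at the eigenvalues. It depends continuously on the data of the network, locally uniformly in $s$. By Hurwitz's theorem, \emph{eigenvalues persist under small changes of the data}. This remains true if we allow, as intermediate steps, frictionless channels and ends at which $\xi=0$.

Let $\tau=\int_0^L\mu\,dx$ be the round-trip time of the channel, and let
\[
\widehat M(s)=\exp\Big(-\int_0^L\Big(\frac s{\lambda_1}+\frac{\gamma-\beta}2\Big)dx\Big)M(s).
\]

\begin{lem}\label{lem:hf}
Uniformly for $\Re s\ge-1$, we have $\widehat M(s)=\diag(1,e^{-s\tau-\Gamma})+O(1/|s|)$ as $|s|\to\infty$.
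\end{lem}

\begin{proof}
The unknowns $w_1-d_1w_2/(s\mu)$ and $w_2-d_2w_1/(s\mu)$ solve the same differential system with $d_1=d_2=0$, up to coefficients of size $O(1/|s|)$. After the above normalization, the propagator of this diagonal system from $x'$ back to $x\le x'$ is $\diag(1,\exp(-\int_x^{x'}(s\mu+\gamma)))$. It is bounded for $\Re s\ge-1$, and Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gains}]
Set $(u_1(s),u_2(s))^T=\widehat M(s)(1,r)^T$. These two entire functions have no common zero, and for $\Re s\ge-1$,
\begin{equation}\label{u}
u_1=1+O(1/|s|),\qquad u_2=re^{-s\tau-\Gamma}+O(1/|s|).
\end{equation}
Condition (b) says that $u_1+u_2\ne0$ and $|u_2|\le|u_1|$ on $\{\Re s\ge0\}$.

\smallskip
\emph{(i)} If $k\ge0$, then $|r|\le1<e^\Gamma$ and $\Pi(L)\ge0$. Integrating \eqref{energy} with $\sigma=A+B$ gives $\Pi(0)>0$ for $\Re s\ge0$. This implies (b).

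\smallskip
\emph{(ii)} Let two inlet channels end at a node $N$, and let two identical branches start from $N$. If $F(0)<1/2$, one inlet channel can carry the total flux. Suppose that one branch, with the condition $\xi=0$ at $N$, has an eigenfunction. Take this function on the first branch, its opposite on the second, and zero upstream of $N$. This is an eigenfunction of the tree. By Lemma \ref{lem:nec}, it suffices to find a branch with an eigenvalue in $\{\Re s\ge0\}$, or with eigenvalues whose real parts tend to a nonnegative limit.

First take the given channel as the branch. Its eigenvalues are the zeros of $u_1+u_2$. If $|r|\ge e^\Gamma$, then by \eqref{u} and Rouch\'e's theorem there are zeros whose real parts tend to $(\log|r|-\Gamma)/\tau\ge0$. If $u_1+u_2$ vanishes in $\{\Re s\ge0\}$, we are done as well.

In the remaining case, $|u_2|>|u_1|$ at some point of $\{\Re s\ge0\}$. Insert, upstream of the given channel, a horizontal frictionless channel with constant state $(H^*(0),V^*(0))$ and round-trip time $\tau_0$. The eigenvalues of this branch are the solutions of
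\begin{equation}\label{delay}
u_1(s)+e^{-s\tau_0}u_2(s)=0 .
\end{equation}
If $u_1$ has a zero with $\Re s>0$, then so does \eqref{delay} for large $\tau_0$, by Hurwitz's theorem. Otherwise, we claim that $|u_2(\ii\omega)|>|u_1(\ii\omega)|$ for some real $\omega$. If not, $u_1$ has no zero on the imaginary axis either, and $u_2/u_1$ is holomorphic and bounded on the closed half-plane by \eqref{u}. The Phragm\'en--Lindel\"of principle then gives $|u_2/u_1|\le1$ there, a contradiction. Moving $\omega$ slightly, we may assume $\omega\neq0$ and $u_1(\ii\omega)\ne0$. Take $\tau_0=2\pi m/|\omega|$ and $s=\ii\omega+\zeta/\tau_0$. As the integer $m$ tends to infinity, \eqref{delay} tends to $e^\zeta=-u_2(\ii\omega)/u_1(\ii\omega)$, whose roots have $\Re\zeta>0$. So \eqref{delay} has a root with $\Re s>0$ for large $m$. This eigenvalue persists when the inserted channel is given a small positive friction coefficient, its downstream state being fixed.

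\smallskip
\emph{(iii)} The ratio $\rho=w_1/w_2$ solves the Riccati equation
\begin{equation}\label{ric}
\rho'=-(s\mu+\gamma)\rho+d_1+d_2\rho^2 .
\end{equation}
Condition (b) fails exactly when, for some $s$ with $\Re s\ge0$, the solution with $\rho(L)=1/r$ has $|\rho(0)|<1$ or $\rho(0)=-1$. By \eqref{d} and \eqref{ab},
\[
d_1=\frac{|H_x^*|}{H^*}(1-F)\Big(\frac1F-\frac1{4(1+F)}+\frac p2\Big),\qquad
d_2=\frac{|H_x^*|}{H^*}(1+F)\Big(\frac1F+\frac1{4(1-F)}-\frac p2\Big).
\]
So $d_1>0$. The minimum of $\frac1F+\frac1{4(1-F)}$ on $(0,1)$ is $9/4$, so $d_2\ge0$.

Let $\bar\rho$ solve \eqref{ric} with $s=0$ and $\bar\rho(0)=1$. For $s=0$ the right-hand side equals $d_1>0$ at $\rho=0$, and $-2AF<0$ at $\rho=1$. Hence $0<\bar\rho<1$ on $(0,L]$. Also $\bar\rho'>-\gamma\bar\rho$, so $\bar\rho(L)>e^{-\Gamma}$. By Appendix \ref{app:k}, the gains $k^\pm$ correspond to $1/r=\pm\bar\rho(L)$.

Let $\Re s\ge0$ and $|\rho(0)|\le1$. Then $|\rho|'\le-\gamma|\rho|+d_1+d_2|\rho|^2$. By Gronwall's lemma, $|\rho|\le\bar\rho$ on $[0,L]$, and equality at $L$ forces equality everywhere. Since $d_1>0$, equality everywhere forces $\rho$ to be real and positive. Thus
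\begin{equation}\label{comp}
|\rho(L)|<\bar\rho(L)\quad\text{unless }\rho\equiv\bar\rho .
\end{equation}
Therefore every gain with $|r|\le1/\bar\rho(L)$ is admissible. These are the gains $k\le k^-$ and $k\ge k^+$.

If $-\sqrt{g/H^*(L)}<k<k^+$, then $0<1/r<\bar\rho(L)$. Fix a real $\rho(0)<1$ close to $1$, and let $s$ increase along $[0,\infty)$. The value $\rho(L)$ is real and continuous in $s$. It exceeds $1/r$ at $s=0$, and it tends to $0$ because $|\rho|'\le-s\mu|\rho|+K$. So it equals $1/r$ for some $s$, and (b) fails.

Finally, suppose that non-admissible gains $k_m$ converge to $k^-$. For large $m$ they satisfy (a), so (b) fails at some $s_m$. Since $e^{-\Gamma}/\bar\rho(L)<1$, Lemma \ref{lem:hf} shows that $(s_m)$ is bounded. Passing to the limit gives a solution of \eqref{ric} with $\Re s\ge0$, $|\rho(0)|\le1$ and $\rho(L)=-\bar\rho(L)$. This contradicts \eqref{comp}.
\end{proof}

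\begin{rmk}\label{rmk:p}
Let $p\ge14$ and $F(0)=2/5$. Then $AF>B/F$ at $x=0$. For a short horizontal channel, $\bar\rho(L)=1-2AFL+O(L^2)$ is therefore smaller than $e^{-\Gamma}$. The gains with $e^\Gamma<|r|<1/\bar\rho(L)$ lie outside $[k^-,k^+]$, yet the proof of (ii) gives an unstable star with three channels. So the condition $k\notin[k^-,k^+]$ is not sufficient for such $p$.
\end{rmk}

\section{Networks That Cannot Be Stabilized}\label{sec:ex}
In a horizontal frictionless channel with constant state, the solutions with $s=\ii$ are
\begin{equation}\label{free}
\begin{pmatrix}\xi\\\chi\end{pmatrix}(\theta)=e^{\ii F\theta}
\begin{pmatrix}\cos\theta&-\ii\sin\theta\\-\ii\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}\xi\\\chi\end{pmatrix}(0),\qquad\theta=\frac{\mu x}2 .
\end{equation}
We use $\theta$ as a coordinate, with any convenient origin. One such solution is the standing wave
\begin{equation}\label{stand}
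(\xi,\chi)=e^{\ii F\theta}(\sin\theta,\ \ii\cos\theta).
\end{equation}
For an eigenfunction of a network with $\xi=0$ at all its ends, \eqref{energy} with $\alpha=1$ gives
\begin{equation}\label{balance}
2\Re s\sum_i\int E_i\,dx=-\sum_i\int\Big(AF|\xi|^2+\frac BF|\chi|^2-(A+B)\Re(\xi\bar\chi)\Big)dx .
\end{equation}

\subsection{Proof of Theorem \ref{thm:froude}}
We build a mode that carries energy downstream along a nearly critical channel and back upstream along a slow one. Friction will amplify it in the first channel more than it damps it in the second. Let
\[
q_F(\xi,\chi)=\mathfrak a(F)F|\xi|^2+\frac{\mathfrak b(F)}F|\chi|^2-\big(\mathfrak a(F)+\mathfrak b(F)\big)\Re(\xi\bar\chi).
\]
Choose $F_a\in(F_p,\bar F)$ and a small $F_b>0$. For $j\in\{a,b\}$ set $z_j=F_j^{-1}\sqrt{\mathfrak b(F_j)/\mathfrak a(F_j)}$. By \eqref{crit}, if $F_b$ is small enough, then $z_b>\max(z_a,1/z_a)$, $F_a+F_b<\bar F$, and
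\begin{equation}\label{neg}
q_{F_a}(z_a^{1/2},z_a^{-1/2})+q_{F_b}(z_b^{1/2},-z_b^{-1/2})=-\kappa_-(F_a)^2+\kappa_+(F_b)^2<0 .
\end{equation}

\emph{Step 1: a frictionless loop.} Consider an upstream stem that splits into two arms $a$ and $b$, which merge again into a downstream stem. All four channels are horizontal and frictionless, with $H^*=1$. The Froude numbers are $F_a$ and $F_b$ in the arms, and $F_a+F_b$ in the stems. We impose $\xi=0$ at the two ends.

Arm $j$ is the interval $|\theta|\le\theta_j$, where
\[
\theta_a=\arctan\sqrt{z_a}+2\pi m,\qquad\theta_b=\arctan\sqrt{z_b},
\]
and $m$ is a large integer. On the arms take the solutions \eqref{free} with values $(z_a^{1/2},z_a^{-1/2})$ and $(z_b^{1/2},-z_b^{-1/2})$ at $\theta=0$. They satisfy
\[
\Pi_a=1,\qquad\Pi_b=-1,\qquad|\xi_j(\theta_j)|=1,\qquad\xi_j(-\theta)=\overline{\xi_j(\theta)} .
\]
Keeping $z_a$ and $\theta_a$ fixed, change $F_a$ by at most $\pi/\theta_a$ so that $\xi_a(\theta_a)=\xi_b(\theta_b)$. For large $m$, the inequality $F_a+F_b<\bar F$ and the negativity of the left-hand side of \eqref{neg} are preserved. Now $\xi$ is continuous at both forks. Since $\Pi_a+\Pi_b=0$, the ratio $(\chi_a+\chi_b)/\xi$ is purely imaginary there. For the wave \eqref{stand}, the ratio $\chi/\xi=\ii\cot\theta$ takes every imaginary value on $(0,\pi)$. So we can choose the stems as intervals $[0,\theta']$ and $[\theta'',\pi]$, with $\theta',\theta''\in(0,\pi)$, and extend the solution to them by multiples of \eqref{stand}. We obtain an eigenfunction $w^0$ of the loop, with eigenvalue $\ii$.

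The eigenspace has dimension one. Otherwise it would contain a nonzero element with $\xi=0$ at the upstream fork. This element vanishes on the upstream stem, because $\sin\theta'\ne0$. So $\chi_a=-\chi_b$ at that fork. By \eqref{free}, continuity of $\xi$ at the other fork gives $|\chi_a\sin2\theta_a|=|\chi_b\sin2\theta_b|$. The numbers $\sin2\theta_j=2\sqrt{z_j}/(1+z_j)$ are positive and distinct. Hence the element vanishes on both arms, and then on the downstream stem, a contradiction.

\smallskip
\emph{Step 2: adding friction.} Cut each arm into three channels, the middle one being $|\theta|\le\eta$. The loop now has eight channels. Let $\phi$ be a continuous function on the loop that vanishes at the upstream end and is affine in each channel. Let it increase by $1$ along the two middle channels and by $\eta$ along the six others. By \eqref{neg}, we can fix $\eta>0$ so small that
\[
I:=\sum_i\int q_{F_i}(\xi_i^0,\chi_i^0)\,\phi'\,dx<0 .
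\]
For small $\eps>0$, keep the lengths and the fluxes, set $H^*=e^{-\eps\phi}$ at the nodes, and define $C_i>0$ by
\[
C_iL_iQ_i^2=\int_{H_i^*(L_i)}^{H_i^*(0)}\Big(1-\frac{Q_i^2}{gH^3}\Big)H^{p+2}\,dH .
\]
This is exactly the condition for a steady-state of channel $i$ to join the two prescribed heights. We have $C_i=O(\eps)$ and $-H_x^*/H^*=\eps\phi'+O(\eps^2)$ uniformly.

There are eigenvalues $s_\eps\to\ii$. Since the limiting eigenspace has dimension one, suitably normalized eigenfunctions converge uniformly to $w^0$. By \eqref{ab}, the right-hand side of \eqref{balance} equals $-\eps I+o(\eps)$. Hence $\Re s_\eps>0$ for small $\eps$. Fix such an $\eps$, with $F<\bar F$ on the loop.

\smallskip
\emph{Step 3: hiding the mode from the controls.} Take two copies of the loop. Join their upstream ends at one node and their downstream ends at another. Attach two inlet channels to the first node and two short terminal channels to the second, each carrying the flux of one stem. This network has twenty horizontal channels, and $F<\bar F$ in all of them.

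Suppose that $\delta,\nu,K$ exist as in the statement. Let $w_0$ be smooth, supported in the first copy and away from the nodes. Apply (C) to solutions with initial data $\eps_mw_0$, where $\eps_m\to0$. We obtain an exponentially decaying solution of \eqref{lin} that satisfies the linearized conditions at the multiple nodes. The difference of its restrictions to the two copies has $\xi=0$ at both ends. It is therefore the solution of the linear problem of Step 2 with initial condition $w_0$. As in Lemma \ref{lem:nec}, its decay for every $w_0$ contradicts $\Re s_\eps>0$. \qed

\subsection{Proof of Theorem \ref{thm:steep}}
By assumption, $A<0$ or $B<0$ at the given state.

\smallskip
\emph{Step 1: an unstable cascade.} Take a horizontal frictionless channel $0\le\theta\le2\pi$ with state $(H_0,V_0)$, and impose $\xi=0$ at both ends. It has the eigenfunction \eqref{stand}. Cut it at $\theta=\pi/2$ if $A<0$, and at $\theta=\pi$ otherwise. Insert there the sloping channel of length $\eps$, and continue its final state as a constant downstream. There are eigenvalues $s_\eps\to\ii$, and the eigenfunctions normalized by $\chi(0)=\ii$ converge to \eqref{stand}. The right-hand side of \eqref{balance} is $-\eps AF+o(\eps)$ in the first case and $-\eps B/F+o(\eps)$ in the second. So $\Re s_\eps>0$ for all small $\eps$. Fix such an $\eps$.

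Replace the end conditions by $\xi=-\chi/N$ upstream and $\xi=\chi/N$ downstream. For a large integer $N\ge3$, an eigenvalue $s_*$ with $\Re s_*>0$ persists.

\smallskip
\emph{Step 2: a tree that is unstable when all $|r_j|\le4$.} Attach $N$ inlet channels to the upstream end and $N$ terminal channels to the downstream end. They are horizontal and frictionless, and each carries the flux $H_0V_0/N$. At the node where they are attached, they impose respectively
\[
w_{1j}=\frac{1-F_j}{1+F_j}e^{-s\tau_j}w_{2j}\qquad\text{and}\qquad w_{2j}=r_je^{-s\tau_j}w_{1j}.
\]
As their lengths tend to infinity, these relations tend to $\chi_j=-\xi$ and $\chi_j=\xi$, uniformly for $s$ near $s_*$ and $|r_j|\le4$. Summing over $j$ gives the end conditions of Step 1. By Rouch\'e's theorem, we can fix the lengths so that the tree has an eigenvalue with $\Re s>0$ whenever all $|r_j|\le4$.

By compactness, this property survives small changes of the data. Give each horizontal channel a small positive friction coefficient, and extend the steady-state outward from the sloping channel with the same fluxes. We can ensure $e^{\Gamma_j}\le2$ for $j\in\mathcal S$. Then change slightly the lengths of the horizontal channels, one after the other and moving outward, so that all the $\tau_i$ are rationally independent.

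\smallskip
\emph{Step 3: larger reflection coefficients.} We follow the idea of the Hale--Silkowski criterion \cite[Chapter 9]{HVL}. Suppose that for some gains there is no eigenvalue with $\Re s>0$. We show that all $|r_j|\le4$. This contradicts Step 2, and Lemma \ref{lem:nec} then gives the theorem.

On a tree, multiplying $M_i$ by a nonzero scalar does not affect the existence of a nonzero solution, since the solution can be rescaled on one side of channel $i$. So we may form the determinant with the matrices $\widehat M_i(s)$. Let $P(z_1,\dots,z_n)$ be the polynomial obtained when they are replaced by $\diag(1,z_i)$.

If $z=0$, then all $w_{2i}(0)$ vanish. Going downstream from the inlets, \eqref{scat} shows that all the waves vanish. Hence $P(0)\ne0$. If only one variable $z_j$ is nonzero, with $j\in\mathcal S$, the same argument shows that
\begin{equation}\label{root}
P(z)=0\iff\Big(\frac2{N+1}-1\Big)r_jz_j=1 .
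\end{equation}

Given real numbers $\phi_i$, Kronecker's theorem provides $\omega_m\to\infty$ with $e^{-\ii\omega_m\tau_i}\to e^{\ii\phi_i}$ for all $i$. By Lemma \ref{lem:hf}, the determinant at $s+\ii\omega_m$ converges locally uniformly to $P\big((e^{\ii\phi_i-s\tau_i-\Gamma_i})_i\big)$. This limit is not identically zero, so by Hurwitz's theorem it has no zero with $\Re s>0$. Thus $P$ has no zero on any of the tori $\{|z_i|=e^{-t\tau_i-\Gamma_i}\ \forall i\}$, $t>0$.

For large $t$, $P$ has no zero on the closed polydisc spanned by this torus. Whenever that is so, the maximum principle for $1/P$ shows that the minimum of $|P|$ on the polydisc is attained on the torus. By continuity in $t$, the polydisc remains free of zeros for all $t>0$. Since $N\ge3$, \eqref{root} now gives $|r_j|\le2e^{\Gamma_j}\le4$. \qed

\section{Conclusion and perspectives}\label{sec:con}
Friction makes every horizontal Saint-Venant network stabilizable from its terminal nodes, cycles included, up to the Froude number $F_p$ and no further. On trees, the corresponding threshold for the slope is \eqref{slope}. In both cases the gains that work in every network are exactly the admissible ones.

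Several questions remain. For $k<-\sqrt{g/H^*(L)}$, admissibility is decided by the scalar equation \eqref{ric}, but we have no closed formula for its limit. We have not treated equality in \eqref{slope}, nor channels in which the water is at rest. Finally, the counterexample of Theorem \ref{thm:froude} uses different friction coefficients in different channels, and the threshold may be higher when they are all equal.

\appendix
\section{Computation of the Linearized System}\label{app:lin}
Let $G(x,H,V)=(S-CV^2H^{-p})/(H-V^2/g)$. Solving \eqref{sv} for the space derivatives gives
\[
\partial_x\log H=G+\frac{V\partial_tH-H\partial_tV}{H(gH-V^2)},\qquad
\partial_x\log V=-G+\frac{V\partial_tV-g\partial_tH}{V(gH-V^2)} .
\]
At the steady-state, $G=H^*_x/H^*$, $H\partial_HG=A$, $V\partial_VG=-B$ and $F_x/F=-\frac32G$. Since $\xi=\sqrt{Q/F}\,h/H^*$ and $\chi=\sqrt{QF}\,v/V^*$, linearization gives
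\begin{align*}
\partial_x\xi&=\Big(A+\frac34G\Big)\xi-\frac BF\chi+\frac{F\partial_t\xi-\partial_t\chi}{\sqrt{gH^*}(1-F^2)},\\
\partial_x\chi&=\Big(B-\frac34G\Big)\chi-AF\xi+\frac{F\partial_t\chi-\partial_t\xi}{\sqrt{gH^*}(1-F^2)} .
\end{align*}
The half-sum and half-difference of these equations are \eqref{lin}.

\section{Computation of $k^\pm$}\label{app:k}
Along any steady-state of a horizontal channel, the quantity
\[
\frac{H^{p+3}}{(p+3)Q^2}-\frac1g\int_1^Hy^{p-1}dy+Cx
\]
is independent of $x$. The function $\bar\rho$ corresponds to the stationary solution of the linearized equations with $v(0)=0$. Put $a=h/H^*$ and normalize $a(0)=1$. Conservation of the flux gives $v/V^*=1-a$. Linearizing the quantity above shows that
\[
H^{*\,p+3}\Big((1-F^2)a-\frac2{p+3}\Big)
\]
is constant. Hence $a(L)=\Theta/(1-F(L)^2)$ and $v(L)/h(L)=k^+$. So $k^+$ corresponds to $1/r=\bar\rho(L)$. The change $k\mapsto g/(H^*(L)k)$ reverses the sign of $r$, so $k^-$ corresponds to $1/r=-\bar\rho(L)$. Moreover, with $F=F(L)$,
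\[
\bar\rho(L)=\frac{1-F}{1+F}\cdot\frac{\Theta+F+F^2}{\Theta-F+F^2}.
\]
The second factor is the constant $m_j$ of \cite[Theorem 2.1]{HHS}. The interval excluded there is therefore $[k^-,k^+]$.

\end{document}
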